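\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsthm,enumerate}
\usepackage[left=2.6cm,right=2.6cm,top=3cm,bottom=3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{hypo}[thm]{Hypothesis}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\alg}{Alg}
\DeclareMathOperator{\cay}{Cay}
\DeclareMathOperator{\cyc}{Cyc}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\supp}{supp}
\newcommand{\sg}[1]{\langle {#1}\rangle}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\begin{document}
\title[Schur rings and cyclic Sylow subgroups]
{Schur rings, cyclic Sylow subgroups and the Leung--Man theorem in rank two}
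\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Schur ring is called traditional if it has rank at most two, is cyclotomic, or is a
non-trivial tensor or generalised wreath product. By the Leung--Man theorem, all Schur rings
over cyclic groups are traditional. We prove a structure theorem for the Schur rings over an
arbitrary abelian group with a cyclic Sylow subgroup. Under an arithmetic condition, we then
reduce the classification of the Schur rings over $C\times D$, where $C$ is a cyclic Hall
subgroup, to the classification over $D$. As an application, we determine the abelian groups of
rank two to which the Leung--Man theorem extends: if $m$ divides $n$, then all Schur rings over
$\Z_m\times\Z_n$ and its subgroups are traditional if and only if $m\le 2$, or $m=3$ and
$8\nmid n$. In particular, this classifies the Schur rings over $\Z_n\times\Z_2$ for every $n$.
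These are the rings that govern the canonical double covers of circulant graphs.
\end{abstract}
\maketitle
%----------------------------------------------------------------------%
\section{Introduction}\label{sec:intro}

Throughout, groups are finite and $\Z_n$ is the cyclic group of order $n$. A \emph{Schur ring},
or \emph{S-ring}, over a group $G$ is a subring of $\Z G$ spanned by the sums of the classes of
a suitable partition of $G$. The definitions needed to read our theorems are collected in
Section~\ref{sec:S-rings}. Following \cite{BBHMT}, we call an S-ring \emph{traditional} if it has
rank at most $2$, is cyclotomic, or is a non-trivial tensor or generalised wreath product. The
central structural result of the subject is due to Leung and Man.

\begin{thm}[\cite{LM96,LM98}]\label{LM}
Every S-ring over a cyclic group is traditional.
\end{thm}

The factors of the two products are S-rings over smaller cyclic groups, so Theorem~\ref{LM} is a
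recursive classification. An abelian group $G$ admits the same classification when the S-rings
over all subgroups of $G$ are traditional, since every section of $G$ is isomorphic to a
subgroup.

Even questions about circulant graphs lead beyond cyclic groups. Hujdurovi\'c and
Kov\'acs~\cite{HK} showed that the stability of a Cayley graph $\cay(H,S)$ is controlled by
certain S-rings over $H\times\Z_2$, and the first step of their programme is to describe these
S-rings. When $H$ is cyclic of even order, Theorem~\ref{LM} does not apply. For $H$ cyclic of
twice odd order they found a necessary condition on the S-rings in question
\cite[Theorem~1.4]{HK}.

Classifications over non-cyclic abelian groups have been obtained one family at a time,
mostly in the search for Schur groups. Muzychuk and Ponomarenko~\cite{MP16} treated
$\Z_2\times\Z_{2^k}$ and Ryabov~\cite{R17} treated $\Z_3\times\Z_{3^k}$. The groups
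$\Z_2^2\times\Z_p$ and $\Z_3^2\times\Z_p$ were studied in \cite{EKP} and \cite{PR}, and the
remaining candidates for abelian Schur groups in the recent papers \cite{R26a,R26b}. As far as we
know, the groups in all these families have orders with at most three prime divisors. The aim of
this paper is to give a method that removes cyclic Sylow subgroups one after another, however
many there are.
\medskip

Wielandt proved that a primitive S-ring over an abelian group of composite order with a
non-trivial cyclic Sylow subgroup has rank $2$. In Section~\ref{sec:main1} we prove a counterpart
of his theorem for S-rings that need not be primitive.

\begin{thm}\label{main1}
Let $G=P\times H$ be an abelian group, where $P\ne1$ is a cyclic Sylow subgroup. Every S-ring
$\A$ over $G$ satisfies one of the following.
\begin{enumerate}[(1)]
\item $\A$ is a non-trivial generalised wreath product.
\item $\A=\A_V\otimes\A_W$, where $P\le V$ and $\rk(\A_V)=2$ (possibly $W=1$).
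\item $H$ and all subgroups of $P$ are $\A$-subgroups.
\end{enumerate}
\end{thm}

When $|P|$ is a prime, this is essentially contained in the work of Somlai and
Muzychuk~\cite[Section~3]{SM}, which is one of the main tools of \cite{HK}.
\medskip

In Section~\ref{sec:main2} we analyse case (3) by means of Gauss sums. Let $\alg(\B)$ be the
group of algebraic automorphisms of an S-ring $\B$. If $C$ is a cyclic group and
$\Phi\le\aut(C)\times\alg(\B)$, then the elements of $\Z C\otimes\B$ fixed by $\Phi$ form an
S-ring, denoted by $(\Z C\otimes\B)^\Phi$.

\begin{thm}\label{main2}
Let $G=C\times D$ be an abelian group, where $C$ is cyclic, $\gcd(|C|,|D|)=1$ and
$8\nmid|C|$. Suppose that, for every odd prime $p$ whose square divides $|C|$, no S-ring over $D$
has an algebraic automorphism of order $p$. Then every S-ring over $G$ has rank at most $2$, or
is a non-trivial tensor or generalised wreath product, or equals $(\Z C\otimes\B)^\Phi$ for an
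S-ring $\B$ over $D$ and a group $\Phi\le\aut(C)\times\alg(\B)$.
\end{thm}

The assumption on $p$ is vacuous if $|C|$ is square-free, and it holds whenever $p\ge|D|$. So
for a fixed abelian group $D$, the finitely many S-rings over its sections determine those over
$\Z_n\times D$ for all $n$ without small prime divisors.
\medskip

Our main result decides for which abelian groups of rank two the Leung--Man classification is
valid.

\begin{thm}\label{main3}
Let $G=\Z_m\times\Z_n$, where $m$ divides $n$. The following conditions are equivalent.
\begin{enumerate}[(1)]
\item Every S-ring over every subgroup of $G$ is traditional.
\item $m\le2$, or $m=3$ and $8\nmid n$.
\end{enumerate}
\end{thm}

In particular, all S-rings over $H\times\Z_2$ are traditional for every cyclic group $H$. This
provides the classification asked for in the first step of the programme of \cite{HK}, for
circulant graphs of all orders. The exception for $m=3$ is caused by a non-traditional S-ring of
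rank $14$ over $\Z_3\times\Z_{24}$. The same S-ring shows that the condition $8\nmid|C|$ cannot
be omitted from Theorem~\ref{main2}.

\begin{rem}\label{higher}
An abelian group of rank at least three can satisfy condition (1) of Theorem~\ref{main3} only if
it is the direct product of $\Z_2^3$, $\Z_2^4$, $\Z_2^5$ or $\Z_3^3$ with a cyclic group of
coprime order (see the end of Section~\ref{sec:main3}). We do not decide these four families.
\end{rem}

The proofs of Theorems~\ref{main1} and~\ref{main2} use only the classical theorems of Schur and
Wielandt together with duality, whose use in such problems goes back to Evdokimov and
Ponomarenko~\cite{EP14}. Theorem~\ref{main3} also relies on Theorem~\ref{LM} and on the results
of \cite{MP16,R17}. In Section~\ref{sec:p-groups} we refine the latter so that they take
algebraic automorphisms into account, and in Section~\ref{sec:main3} we prove
Theorem~\ref{main3}.
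%----------------------------------------------------------------------%
\section{Schur rings}\label{sec:S-rings}

The facts quoted in this section without proof can be found in \cite[Chapter~IV]{Wbook} and
\cite{MP09}. Let $G$ be an abelian group. For $X\subseteq G$ and $m\in\Z$ we write
\[
\ul X=\sum_{x\in X}x,\qquad X^\#=X\setminus\{1\},\qquad X^{(m)}=\{x^m:x\in X\},
\]
and $\rad(X)=\{g\in G:gX=X\}$. We call $X$ \emph{$L$-periodic} if $L\le\rad(X)$. Elements of
$\C G$ are also viewed as functions on $G$, and $\circ$ denotes their pointwise product. A
\emph{multiplier} is an automorphism $x\mapsto x^m$ with $\gcd(m,|G|)=1$.

\begin{defi}
A subring $\A$ of $\Z G$ is an \emph{S-ring} over $G$ if it is spanned by the elements $\ul X$,
where $X$ runs over a partition of $G$ that contains $\{1\}$ and is preserved by inversion. The
classes of the partition are the \emph{basic sets}, and their number is $\rk(\A)$.
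\end{defi}

The complex spans $\C\A$ of S-rings are exactly the subspaces of $\C G$ that contain $1$ and
$\ul G$ and are closed under inversion and under both products. An \emph{$\A$-set} is a union of
basic sets, and an \emph{$\A$-subgroup} is a subgroup that is an $\A$-set. If $X$ is an $\A$-set,
then $\sg X$ and $\rad(X)$ are $\A$-subgroups. So are products and intersections of
$\A$-subgroups. If $L$ is an $\A$-subgroup and $X$ is a basic set, then
\begin{equation}\label{eq:cap}
|X\cap Lx|\ \text{is the same for all}\ x\in X.
\end{equation}
For $\A$-subgroups $L\le U$, the images of the basic sets in $U$ are the basic sets of an S-ring
$\A_{U/L}$ over $U/L$. We call $\A$ \emph{primitive} if it has no $\A$-subgroups except $1$ and
$G$. If $G=V\times W$ for $\A$-subgroups $V$ and $W$, then the projection to $V$ maps basic sets
onto basic sets, and so identifies $\A_{G/W}$ with $\A_V$.

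\begin{defi}
Let $\A$ be an S-ring over $G$.
\begin{enumerate}[(1)]
\item $\A$ is \emph{cyclotomic} if its basic sets are the orbits of a group
$\Delta\le\aut(G)$. We then write $\A=\cyc(\Delta,G)$.
\item $\A$ is the \emph{tensor product} $\A_V\otimes\A_W$ if $G=V\times W$ for $\A$-subgroups
$V,W$ and every basic set is the product of its two projections. The product is
\emph{non-trivial} if $V\ne1\ne W$.
\item (\cite{EP02,LM96}) $\A$ is the \emph{$U/L$-wreath product}, where $L\le U$ are
$\A$-subgroups, if every basic set outside $U$ is $L$-periodic. Such a \emph{generalised wreath
product} is \emph{non-trivial} if $L\ne1$ and $U\ne G$.
\end{enumerate}
\end{defi}

For a prime $p$ and $X\subseteq G$, let $X^{[p]}$ be the set of all $x^p$ such that $x\in X$ and
$p$ does not divide $|\{y\in X:y^p=x^p\}|$. This is the support of $\ul X^{\,p}$ modulo $p$.

\begin{thm}[{\cite[Theorem~23.9]{Wbook}}]\label{multi}
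Let $\A$ be an S-ring over an abelian group. Every multiplier permutes the basic sets of $\A$,
and $X^{[p]}$ is an $\A$-set for every $\A$-set $X$ and prime $p$.
\end{thm}

\begin{thm}[{\cite[Theorem~25.4]{Wbook}}]\label{W}
A primitive S-ring over an abelian group of composite order with a non-trivial cyclic Sylow
subgroup has rank $2$.
\end{thm}

Let $\wh G$ be the character group of $G$, and let $L^\perp\le\wh G$ be the annihilator of
$L\le G$.

\begin{thm}[{see \cite[Section~2]{EP14}}]\label{dual}
Let $\A$ be an S-ring over an abelian group $G$. The Fourier transform $f\mapsto\wh f$ maps
$\C\A$ onto $\C\wh\A$ for an S-ring $\wh\A$ over $\wh G$. The $\wh\A$-subgroups are the
annihilators of the $\A$-subgroups, and $\A$ is the $U/L$-wreath product if and only if $\wh\A$
is the $L^\perp/U^\perp$-wreath product. The dual of $\cyc(\Delta,G)$ is $\cyc(\Delta,\wh G)$.
\end{thm}

An \emph{algebraic automorphism} of $\A$ is a linear automorphism $\varphi$ of $\C\A$ that
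preserves both products. It permutes the basic sets, $\varphi(\ul X)=\ul{X^\varphi}$. It
preserves the sizes of $\A$-sets, maps $\A$-subgroups to $\A$-subgroups, and commutes with the
operations $\sg X$, $\rad(X)$ and $X^{[p]}$, hence also with all multipliers. It acts on
$\A_{U/L}$ if it fixes $U$ and $L$. We say that $\varphi$ is \emph{induced} by
$\alpha\in\aut(G)$ if $X^\varphi=X^\alpha$ for all basic sets $X$. An $\A$-subgroup is
\emph{invariant} if it is fixed by $\alg(\A)$. For $\Phi\le\alg(\A)$, the fixed ring $\A^\Phi$ is
an S-ring. Its basic sets are the unions of the $\Phi$-orbits of basic sets of $\A$.

\begin{defi}
Let $C$ be cyclic, and let $\A$ and $\B$ be S-rings over $C\times H$ and $H$, respectively, where
$\gcd(|C|,|H|)=1$. We say that $\A$ is \emph{built on} $\B$ if $\A=(\Z C\otimes\B)^\Phi$ for some
$\Phi\le\aut(C)\times\alg(\B)$. It is \emph{strongly built on} $\B$ if, in addition, every
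element of $\alg(\A)$ is the restriction of an element of $\aut(C)\times\alg(\B)$.
\end{defi}

\begin{lem}\label{built}
Suppose that $\A$ is built on $\B$.
\begin{enumerate}[(1)]
\item If $\B$ is strongly built on $\B'$, then $\A$ is built on $\B'$.
\item If $\B$ is a non-trivial $U/L$-wreath product with $U$ and $L$ invariant, then $\A$ is a
non-trivial generalised wreath product.
\end{enumerate}
\end{lem}
\begin{proof}
Write $\A=(\Z C\otimes\B)^\Phi$. In (2), $\A$ is the $CU/L$-wreath product. In (1), write
$\B=(\Z C'\otimes\B')^{\Phi'}$. Let $\Psi$ be the group of all triples
$(\alpha,\beta,\psi)\in\aut(C)\times\aut(C')\times\alg(\B')$ such that $(\beta,\psi)$ preserves
$\B$ and $(\alpha,(\beta,\psi)|_\B)\in\Phi$. Then $\Psi$ contains $1\times\Phi'$, whose fixed ring
is $\Z C\otimes\B$, and $\Psi$ induces the whole of $\Phi$ on this ring. So the fixed ring of
$\Psi$ is $\A$.
\end{proof}
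%----------------------------------------------------------------------%
\section{Proof of Theorem~\ref{main1}}\label{sec:main1}

The following notation is in force throughout this section.

\begin{hypo}\label{hypo1}
$\A$ is an S-ring over the abelian group $G=P\times H$, where $P$ is a cyclic Sylow $p$-subgroup
of order $p^k>1$. Moreover,
\begin{quote}
$P_i$ is the subgroup of $P$ of order $p^i$, $0\le i\le k$.\\[+1ex]
$Q$ is the least $\A$-subgroup containing $P_1$.\\[+1ex]
$K$ is the largest $\A$-subgroup contained in $H$.\\[+1ex]
$\Gamma=(\Z/p^k\Z)^\times$ is the group of multipliers that act trivially on $H$.
\end{quote}
\end{hypo}

An element of $G$ has \emph{level} $j$ if its $P$-component has order $p^j$. If $x$ has level
$j\ge2$, then
\begin{equation}\label{eq:coset}
P_1x=\{x^m:m\in\Gamma,\ m\equiv1\!\!\pmod{p^{j-1}}\}.
\end{equation}
We shall repeatedly use a consequence of Theorem~\ref{multi}: a multiplier that maps one element
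of a basic set $X$ into $X$ fixes $X$.

\begin{lem}\label{L1}
\begin{enumerate}[(1)]
\item If $h\in H$ and $P_1h$ is not contained in a basic set, then $h\in K$.
\item Let $X$ be a basic set and let $x\in X$ have level $j\ge3$, where $p^j\ne8$. If $X$ meets
$P_2x\setminus P_1x$, then $P_1x\subseteq X$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The basic set $Y$ containing $h$ is fixed by $\Gamma$. As $\Gamma$ is transitive on $P_1^\#$,
we get $Y\cap P_1h=\{h\}$, so $h^p\in Y^{[p]}$. By \eqref{eq:coset}, $Y^{[p]}\subseteq H$.
Hence $h\in\sg{Y^{[p]}}\le K$.

(2) The set $X$ contains $x^m$ for some $m\in\Gamma$ such that $m-1$ is exactly divisible by
$p^{j-2}$. As $p^{j-2}>2$, the number $m^p-1$ is exactly divisible by $p^{j-1}$. All powers of
$m^p$ fix $X$, and \eqref{eq:coset} applies.
\end{proof}

\begin{lem}\label{L2}
If $\A$ is not a non-trivial generalised wreath product, then $Q\cap K=1$.
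\end{lem}
\begin{proof}
Let $R$ be the largest $\A$-subgroup in $G^{(p)}$, and $N$ the least $\A$-subgroup containing
$P$. If $X$ is a basic set, $x\in X$ and $P_1x\not\subseteq X$, then
$x^p\in X^{[p]}\subseteq R$, so $x\in RP\le RN$. Thus every basic set outside $RN$ is
$P_1$-periodic, and hence $Q$-periodic. It follows that $RN=G$. We apply this to $\wh\A$, for
which the roles of $R$ and $N$ are played by $Q^\perp$ and $K^\perp$. We get
$Q^\perp K^\perp=\wh G$, that is, $Q\cap K=1$.
\end{proof}

The next two lemmas use double counting of the kind found in \cite[Section~5]{HK} and
\cite{MP16}.

\begin{lem}\label{L3}
If $Q\cap K=1$ and $Q\ne P_1$, then $\rk(\A_Q)=2$ and $\A_{QK}=\A_Q\otimes\A_K$.
\end{lem}
\begin{proof}
A non-trivial $\A$-subgroup of $Q$ is not contained in $H$, so it contains $P_1$ and equals $Q$.
By Theorem~\ref{W}, $Q^\#$ is a basic set.

Let $X\subseteq QK\setminus K$ be a basic set. Its projection to $Q$ is $Q^\#$; let $Z$ be its
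projection to $K$. Let $X'$ be the union of the images of $X$ under $\Gamma$. By
\eqref{eq:coset} and Lemma~\ref{L1}(1),
\[
X'^{[p]}=\{z^p:z\in Z,\ P_1^\#z\subseteq X'\}.
\]
This $\A$-set is non-empty, because $X$ meets $P_1^\#Z$, and it lies in the basic set $Z^{(p)}$.
So $P_1^\#Z\subseteq X'$. Every basic set in $Q^\#Z$ meets $P_1^\#Z$, and therefore
$X'=Q^\#Z$. It remains to show that the number $d$ of images of $X$ under $\Gamma$ is $1$.

If $Q$ is not a $p$-group, then $X'$ meets $H$, and so $d=1$. Let $Q$ be a $p$-group; then
$|Q|\ge p^2$. For every $z\in Z$ we have
\[
\ell:=|X\cap Qz|=(|Q|-1)/d\quad\text{and}\quad|X\cap P_1z|=(p-1)/d.
\]
The number $\lambda=|X\cap gX|$ is the same for all $g\in Q^\#$, as it is a coefficient of
$\ul X\cdot\ul{X^{(-1)}}$. Summing over $g$ gives $\lambda(|Q|-1)=|X|(\ell-1)$, so
$\lambda<|X|/d$. On the other hand, $X$ contains an element of level $1$, so it is fixed by all
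$m\equiv1\pmod p$ in $\Gamma$. By \eqref{eq:coset}, $X\setminus P_1K$ is $P_1$-periodic. Hence
\[
\lambda\ge|X\setminus P_1K|=|X|\,\frac{|Q|-p}{|Q|-1}>\frac{|X|}2,
\]
and $d=1$ follows.
\end{proof}

\begin{lem}\label{L4}
If $Q\cap K=1$ and $Q\ne P_1$, then $\A$ is the $QK/Q$-wreath product.
\end{lem}
\begin{proof}
We use induction on $|G|$. Suppose that a basic set $X$ outside $QK$ is not $Q$-periodic. Then it
is not $P_1$-periodic, so $Y=X^{[p]}$ is a non-empty $\A$-set. Note that $y^p\in Y$ if and only
if $0<|X\cap P_1y|<p$. By Lemma~\ref{L1}(1), $Y\cap H=\emptyset$.

We claim that $Y\cap QK=\emptyset$. If not, then $Q^\#z\subseteq Y$ for some $z\in K$ by
Lemma~\ref{L3}. As $Y\cap H=\emptyset$, the group $Q$ is a $p$-group, so $P_2\le Q$. But
$P_1^\#z\subseteq Y$ implies that $X$ meets $P_2K\le QK$, a contradiction.

The $\A$-subgroup $\sg YK$ lies in $G^{(p)}$ and contains $P_1$, hence also $QK$. By the
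induction hypothesis for this subgroup, $Y$ is $Q$-periodic. Choose $x\in X$ with $x^p\in Y$, and
let $j$ be its level. Since $P_1x^p\subseteq Y$ and $Y\cap H=\emptyset$, we have $j\ge3$, and $X$
meets $P_2x\setminus P_1x$. As $P_1x\not\subseteq X$, Lemma~\ref{L1}(2) gives $p^j=8$. The coset
$Qx^2$ misses $H$, so $P_2\not\le Q$, and $|Q|/2$ is odd.

If $y^2\in Y$, then the squares of all elements of $Qy$ lie in $Y$, so $X$ meets each $P_1$-coset
in $Qy$ exactly once. In particular $|X\cap Qx|=|Q|/2$. By \eqref{eq:cap}, every $Q$-coset that
meets $X$ does so in an odd number of elements, and thus contains some $y$ with $y^2\in Y$.
Consequently, $X\cap gX=\emptyset$ for the involution $g\in P_1$. As $Q^\#$ is a basic set, the
same holds for all $g\in Q^\#$. This means that $|Q|/2=1$, contrary to $Q\ne P_1$.
\end{proof}

We turn to the case $Q=P_1$. Call a basic set \emph{aperiodic} if it is not $P_1$-periodic. By
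\eqref{eq:cap}, an aperiodic basic set then contains no $P_1$-coset at all.

\begin{lem}\label{L5}
Let $Q=P_1$, and let $X$ be an aperiodic basic set whose elements have maximal level $j\ge2$.
\begin{enumerate}[(1)]
\item All elements of $X$ have level $j$, the map $x\mapsto x^p$ is injective on $X$, and
$X^{(p)}=X^{[p]}$.
\item Either all basic sets in $X^{(p)}$ are aperiodic, or $p^j=8$ and $X$ is fixed by some
$m\in\Gamma$ with $m\equiv3\pmod4$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose that $X$ has an element of level less than $j$, or two elements of level $j$ in one
$P_1$-coset. Then $X$ is fixed by all $m\equiv1\pmod{p^{j-1}}$ in $\Gamma$, and contains a
$P_1$-coset by \eqref{eq:coset}. This contradiction proves (1).

Suppose that $P_1x^p\subseteq X^{(p)}$ for some $x\in X$. All elements of $X^{(p)}$ have level
$j-1$, so $j\ge3$. Also, $X$ meets $P_2x\setminus P_1x$. By Lemma~\ref{L1}(2), $p^j=8$, and then
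the elements of $P_2x\setminus P_1x$ are the $x^m$ with $m\in\Gamma$, $m\equiv3\pmod4$.
\end{proof}

\begin{lem}\label{L6}
Let $Q=P_1$, and let $X$ be an aperiodic basic set whose elements have maximal level $j$. Then
$X\subseteq PK$, and $P_iK$ is an $\A$-subgroup for every $i\le j$.
\end{lem}
\begin{proof}
We use induction on $j$. For $j\le1$ we apply Lemma~\ref{L1}(1). Let $j\ge2$. If the basic sets
in $X^{(p)}$ are aperiodic, then by induction $X^{(p)}\subseteq PK$, and $P_iK$ is an
$\A$-subgroup for $i<j$. Thus $X\subseteq PK$, and $P_jK=\sg XK$ is an $\A$-subgroup.

Otherwise $p^j=8$, and $X$ is fixed by some $m\equiv3\pmod4$ in $\Gamma$. Let $P_3=\sg g$ and
$u=g^4$, and let $Z$ be the projection of $X$ to $H$. For $h\in Z$, the set $X\cap Ph$ is either
$\{g,g^m\}h$ or $\{g,g^m\}uh$. So $(1-u)\ul X=(1-u)(g+g^m)f$, where $f=\sum_{h\in Z}\pm h$. Since
$g^{2m}=ug^2$ and $g^{m+1}\in P_1$, we find that
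\[
\big((1-u)\ul X\big)^2=\pm4(1-u)f^2\in\A.
\]
For $h\in Z$ the coefficient of $h^2$ in $f^2$ is odd. Hence $h^2$ and $uh^2$ lie in different
basic sets, and $h\in K$ by Lemma~\ref{L1}(1). Thus $X\subseteq PK$, and both $P_3K=\sg XK$ and
$P_2K=\sg{X^{(2)}}K$ are $\A$-subgroups.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
Assume that (1) fails. By Lemma~\ref{L2}, $Q\cap K=1$. If $Q\ne P_1$, then $QK=G$ by
Lemma~\ref{L4}, and (2) holds by Lemma~\ref{L3}.

Let $Q=P_1$, and let $U$ be the subgroup generated by the aperiodic basic sets. Then $\A$ is the
$U/P_1$-wreath product, so $U=G$. In particular, some aperiodic basic set contains an element of
level $k$. Lemma~\ref{L6} now shows that $K=H$ and that every $P_iH$ is an $\A$-subgroup. So the
subgroup $(P_{k-1}H)^\perp$ of order $p$ is an $\wh\A$-subgroup. The same argument, applied to
$\wh\A$, shows that the Hall $p'$-subgroup $P^\perp$ of $\wh G$ is an $\wh\A$-subgroup. Therefore
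$P$ is an $\A$-subgroup, and so is $P_i=P\cap P_iH$ for every $i$.
\end{proof}
%----------------------------------------------------------------------%
\section{Proof of Theorem~\ref{main2}}\label{sec:main2}

We keep the notation of Section~\ref{sec:main1} and first deal with a single prime.

\begin{hypo}\label{hypo2}
Hypothesis~\ref{hypo1} holds, $8\nmid|P|$, and $H$ and all the $P_i$ are $\A$-subgroups.
\end{hypo}

The dual S-ring $\wh\A$ then satisfies the same hypothesis. Fix a generator $g$ of $P$ and put
$g_i=g^{p^{k-i}}$. For a character $\chi$ of $\Gamma$ with conductor $p^{c(\chi)}$, and for
$c(\chi)\le i\le k$, define
\[
\chi_i=\sum_{m\in(\Z/p^i\Z)^\times}\chi(m)g_i^m,\qquad
B(\chi,i)=\{f\in\C H:\chi_if\in\C\A\},\qquad B(\chi)=\bigcap_iB(\chi,i).
\]
The elements $\chi_i$ form a basis of $\C P$, and $m\in\Gamma$ multiplies $\chi_i$ by
$\overline\chi(m)$. The space $\C\A$ is $\Gamma$-invariant and the elements of a given level form
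an $\A$-set. Hence
\begin{equation}\label{eq:sum}
\C\A=\bigoplus_{\chi,\,i}\chi_iB(\chi,i).
\end{equation}
Each $B(\chi,i)$ is a \emph{module}, by which we mean a subspace of $\C H$ closed under both
kinds of multiplication by elements of $\C\A_H$. For the trivial character $\mathbf1$ we have
$B(\mathbf1,i)=\C\A_H$ for all $i$, as one sees by multiplying $\mathbf1_if$ by $\ul P$ and
restricting to $H$.

Let $\chi\ne\mathbf1$ and $\zeta^{p^i}=1$. The Gauss sum
$\sum_{m\in(\Z/p^i\Z)^\times}\chi(m)\zeta^m$ is non-zero exactly when $\zeta$ has order
$p^{c(\chi)}$. So the Fourier transform of $\chi_i$ is a non-zero multiple of the element
$\overline\chi_{k-i+c(\chi)}$ of $\C\wh P$. If $B^*$ denotes the spaces defined by $\wh\A$, then
it follows that
\begin{equation}\label{eq:fourier}
\wh{B(\chi,i)}=B^*(\overline\chi,\,k-i+c(\chi))\quad\text{and}\quad
\wh{B(\chi)}=B^*(\overline\chi).
\end{equation}
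These equalities hold for $\chi=\mathbf1$ as well.

Let $\pi$ be the linear extension of the map $xh\mapsto x^ph$ ($x\in P$, $h\in H$). For $i\ge2$,
let $T_i$ be the set of all $h\in H$ such that the basic set of $g_ih$ is aperiodic.

\begin{lem}\label{descent}
Assume Hypothesis~\ref{hypo2}, and let $p$ be odd and $2\le i\le k$.
\begin{enumerate}[(1)]
\item If $c(\chi)=i$ and $f\in B(\chi,i)$, then $\supp f\subseteq T_i$.
\item If $c(\chi)<i$, $f\in B(\chi,i)$ and $\supp f\subseteq T_i$, then $f\in B(\chi,i-1)$.
\item If $i\ge3$, then $T_i\subseteq T_{i-1}$.
\end{enumerate}
\end{lem}
\begin{proof}
In (1), the function $\chi_if$ is not constant on $P_1g_ih$ when $f(h)\ne0$, by
\eqref{eq:coset}. Let $X$ be an aperiodic basic set of level $i$. By Lemma~\ref{L5},
\begin{equation}\label{eq:pi}
\pi(\ul X)=\ul{(X^{[p]})^{(t)}},
\end{equation}
where $t\equiv1\pmod{p^k}$ and $pt\equiv1\pmod{|H|}$, and the set on the right is a union of
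aperiodic basic sets. This gives (3). In (2), $\chi_if$ is a linear combination of such elements
$\ul X$, so $p\chi_{i-1}f=\pi(\chi_if)\in\C\A$.
\end{proof}

\begin{lem}\label{calB}
Assume Hypothesis~\ref{hypo2}. There are an S-ring $\B$ over $H$, a group $M\le\Gamma$ and a
homomorphism $\theta:M\to\alg(\B)$ such that, for every character $\chi$ of $\Gamma$,
\[
B(\chi)=\{f\in\C\B:\theta(m)f=\chi(m)f\ \text{for all}\ m\in M\}.
\]
In particular, $\B^{\theta(M)}=\A_H$.
\end{lem}
\begin{proof}
We first show that
\begin{equation}\label{eq:graded}
B(\chi)\circ B(\eta)\subseteq B(\chi\eta)\quad\text{and}\quad
B(\chi)B(\eta)\subseteq B(\chi\eta).
\end{equation}
Let $f\in B(\chi)$ and $f'\in B(\eta)$, where $c=c(\chi)\ge c(\eta)$. As
$\chi_i\circ\eta_i=(\chi\eta)_i$, we have $f\circ f'\in B(\chi\eta,i)$ for all $i\ge c$. This is
enough if $c(\chi\eta)=c$ or $\chi\eta=\mathbf1$. Otherwise $1\le c(\chi\eta)<c$, so $p$ is odd.
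Then $\supp(f\circ f')\subseteq T_c$ by Lemma~\ref{descent}(1), and parts (2) and (3) of that
lemma give $f\circ f'\in B(\chi\eta,i)$ for $c(\chi\eta)\le i<c$. This proves the first
inclusion. The second is the first one for $\wh\A$, by \eqref{eq:fourier}.

Each $B(\chi)$ is closed under inversion, by Theorem~\ref{multi}, and
$1,\ul H\in B(\mathbf1)$. Thus $\sum_\chi B(\chi)=\C\B$ for an S-ring $\B$. By
\eqref{eq:graded}, the characters $\lambda$ with $\ul H\in B(\lambda)$ form a group $\Lambda$,
and $B(\chi\lambda)=B(\chi)$ for $\lambda\in\Lambda$. Let $M\le\Gamma$ be the annihilator of
$\Lambda$.

Suppose that $f\in B(\chi)$ and $f'\in B(\eta)$ are not orthogonal. As
$\overline{f'}\in B(\overline\eta)$, the element $(f\circ\overline{f'})\,\ul H$ is a non-zero
multiple of $\ul H$ in $B(\chi\overline\eta)$. So $\chi$ and $\eta$ agree on $M$. Therefore
$\C\B$ is the direct sum of the spaces $B(\chi)$, taken once for each character of $M$. Let
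$\theta(m)$ act on $B(\chi)$ as the scalar $\chi(m)$. By \eqref{eq:graded}, it preserves both
products.
\end{proof}

\begin{lem}\label{uniform}
With the notation of Lemma~\ref{calB}, $\A$ is strongly built on $\B$ in each of the following
cases.
\begin{enumerate}[(1)]
\item $k=1$ or $p=2$.
\item There are a character $\chi$ with $c(\chi)=k$ and non-zero $f_1,f_2\in B(\chi)$ such that
$H^\#\subseteq\supp f_1$ and $\wh H^\#\subseteq\supp\wh{f_2}$.
\end{enumerate}
\end{lem}
\begin{proof}
We first show that $B(\eta,i)=B(\eta)$ for all $\eta$ and $i$. We may assume that
$\eta\ne\mathbf1$. In case (1) there is only one possible value of $i$. So let $p$ be odd and
$k\ge2$, and assume (2). By Lemma~\ref{descent}(1), either $T_k=H$ or $T_k=H^\#\ne\emptyset$.
Every module is then generated by its elements with support in $T_k$. Indeed,
$f=f\circ\ul{H^\#}+f\circ1$, and if $H\ne1$, then $1$ and $\ul{H^\#}$ generate the same module.
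By Lemma~\ref{descent}, $B(\eta,i)\subseteq B(\eta,i-1)$ for $c(\eta)<i\le k$. The same holds for
$\wh\A$, and by \eqref{eq:fourier} this gives the opposite inclusions.

It now follows from \eqref{eq:sum} and Lemma~\ref{calB} that $\A=(\Z P\otimes\B)^\Phi$, where
$\Phi=\{(m,\theta(m)):m\in M\}$.

Let $\varphi\in\alg(\A)$. It fixes $P_i$ and $P_iH$, which are the only subgroups of their
orders, and it commutes with $\Gamma$. So there are linear automorphisms $\varphi_{\eta,i}$ of
$B(\eta)$ with $\varphi(\eta_if)=\eta_i\varphi_{\eta,i}(f)$. We claim that they do not depend on
$i$. This is clear for $\eta=\mathbf1$, and hence in case (1). Otherwise let $1\le c(\eta)<i$. By
\eqref{eq:pi}, $\varphi$ commutes with $\pi$ on the aperiodic basic sets of level $i$. So
$\varphi_{\eta,i}$ and $\varphi_{\eta,i-1}$ agree on the elements with support in $T_k$. The set
on which they agree is a module, and the claim follows. We write $\varphi_\eta$ for
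$\varphi_{\eta,i}$.

After composing $\varphi$ with an element of $\Gamma$, we may assume that $\varphi$ fixes the
basic set of $g$, and hence all basic sets of generators of $P$. Then $\varphi$ fixes
$\lambda_k\ul H$ for every character $\lambda$ that is trivial on $M$. As
$(\eta\lambda)_kf=\eta_kf\circ\lambda_k\ul H$, we get $\varphi_{\eta\lambda}=\varphi_\eta$. So the
maps $\varphi_\eta$ combine to a linear automorphism $\psi$ of $\C\B$, and $\varphi$ is the
restriction of $1\otimes\psi$. Finally, let $f\in B(\eta)$ and $f'\in B(\eta')$, and apply
$\varphi$ to
\[
\eta_kf\circ\eta'_kf'\quad\text{and}\quad\eta_{c(\eta)}f\cdot\eta'_{c(\eta')}f'.
\]
We have $\eta_k\circ\eta'_k\ne0$. Also $\eta_{c(\eta)}\eta'_{c(\eta')}\ne0$, since neither factor
vanishes at a faithful character of $P$. It follows that $\psi$ preserves both products, that
is, $\psi\in\alg(\B)$.
\end{proof}

\begin{lem}\label{dichotomy}
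With the notation of Lemma~\ref{calB}, let $p$ be odd and $k\ge2$, and suppose that $\A$ is not
the $G^{(p)}/P_1$-wreath product. Put $\sigma=1+p^{k-1}\in\Gamma$. Then either $\A$ is strongly
built on $\B$, or $\sigma\in M$ and $\theta(\sigma)$ has order $p$.
\end{lem}
\begin{proof}
The element $\sigma$ has order $p$, and $c(\chi)=k$ if and only if $\chi(\sigma)\ne1$. If
$\sigma\notin M$, then some $\chi$ with $c(\chi)=k$ is trivial on $M$, and
Lemma~\ref{uniform}(2) applies with $f_1=\ul H$ and $f_2=1$. If $\sigma\in M$ and
$\theta(\sigma)=1$, then $B(\chi,k)=B(\chi)=0$ whenever $c(\chi)=k$. By \eqref{eq:sum}, every
basic set of level $k$ is then $P_1$-periodic, contrary to the assumption.
\end{proof}

Let $G=C\times D$, where $C$ is cyclic and $\gcd(|C|,|D|)=1$. Call an S-ring $\A$ over $G$
\emph{admissible} if $D$ and all subgroups of $C$ are $\A$-subgroups, and there is no prime $p$,
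with $p^2$ dividing $|C|$, for which $\A$ is the $G^{(p)}/P_1$-wreath product. Here $P_1$ is the
subgroup of order $p$.

\begin{lem}\label{step}
Let $\A$ be admissible and $8\nmid|C|$. Write $C=P\times C'$, where $P$ is the Sylow subgroup for
the largest prime divisor $p$ of $|C|$. If $p$ is odd and $|P|>p$, then suppose also that no
S-ring over $D$ has an algebraic automorphism of order $p$. Then $\A$ is strongly built on an
admissible S-ring over $C'\times D$.
\end{lem}
\begin{proof}
Hypothesis~\ref{hypo2} holds with $H=C'\times D$. Let $\B$ be as in Lemma~\ref{calB}. As
$\A_H\subseteq\B$, the group $D$ and all subgroups of $C'$ are $\B$-subgroups, and they are
invariant.

Suppose that $\A$ is not strongly built on $\B$. By Lemmas~\ref{uniform} and~\ref{dichotomy}, $p$
is odd, $|P|>p$, and some $\varphi\in\alg(\B)$ has order $p$. By assumption, $\varphi$ is trivial
on $\B_D$, hence on $\B_{H/C'}$. Let $L'<L\le C'$, where $q=|L:L'|$ is a prime. At most $q<p$
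basic sets of $\B_{H/L'}$ have a given image in $H/L$. So if $\varphi$ is trivial on $\B_{H/L}$,
then it is trivial on $\B_{H/L'}$. Descending to $L'=1$, we get $\varphi=1$, a contradiction.

Finally, if $\B$ is the $H^{(q)}/L$-wreath product, where $L\le C'$ has prime order $q$, then
$\A$ is the $G^{(q)}/L$-wreath product. So $\B$ is admissible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Let $\A$ have rank greater than $2$ and be neither a non-trivial tensor product nor a non-trivial
generalised wreath product. Theorem~\ref{main1}, applied to each Sylow subgroup of $C$, shows
that $\A$ is admissible. Now we remove the prime divisors of $|C|$ in decreasing order, using
Lemma~\ref{step} and Lemma~\ref{built}(1).
\end{proof}
%----------------------------------------------------------------------%
\section{Algebraic automorphisms of S-rings over $\Z_p\times\Z_{p^k}$}\label{sec:p-groups}

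In this section $p\in\{2,3\}$ and $D=\sg a\times\sg b$, where $a$ has order $p^k>1$ and $b$ has
order $p$. The S-rings over $D$ were classified by Muzychuk and Ponomarenko for $p=2$, and by
Ryabov for $p=3$. We need only the following part of their results.

\begin{thm}[\cite{MP16,R17}]\label{MPR}
Let $k\ge2$. Every S-ring $\B$ over $D$ is a non-trivial generalised wreath product, or is
cyclotomic, or equals $\B_V\otimes\B_W$ with $\rk(\B_V)=2$ and $|W|\le p$.
\end{thm}

We refine it as follows.

\begin{prop}\label{equivariant}
Let $k\ge1$. Every S-ring $\B$ over $D$ satisfies one of the following.
\begin{enumerate}[(1)]
\item $\B$ is a non-trivial $U/L$-wreath product with $U$ and $L$ invariant.
\item $k\ge2$ and $\B=\B_V\otimes\B_W$, where $\rk(\B_V)=2$, and $V$ and $W$ are invariant.
\item $\B$ is cyclotomic and every element of $\alg(\B)$ is induced by an automorphism of $D$.
\end{enumerate}
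\end{prop}

The proof requires two lemmas.

\begin{lem}\label{pair}
Let $\B$ be a cyclotomic S-ring over an abelian group and $\varphi\in\alg(\B)$. Let $X$ be a
basic set with $|X|=|X^{(2)}|\le2$. Then there is a group isomorphism
$\alpha:\sg X\to\sg{X^\varphi}$ such that $Y^\varphi=Y^\alpha$ for all basic sets
$Y\subseteq\sg X$.
\end{lem}
\begin{proof}
This is clear if $|X|=1$. Let $X=\{x,y\}$ and $X^\varphi=\{u,v\}$. Comparing the coefficients of
$(x+y)^2$ and $(u+v)^2$, we see that $\{xy\}$ is a basic set and $\varphi(xy)=uv$. Symmetric
polynomials in $x,y$ are polynomials in $x+y$ and $xy$, so
\[
\varphi(x^iy^j+x^jy^i)=u^iv^j+u^jv^i\quad\text{for all}\ i,j\ge0.
\]
Some group automorphism swaps $x$ and $y$, and some group automorphism swaps $u$ and $v$. So the
displayed formula shows that $x^iy^j=1$ if and only if $u^iv^j=1$. Thus
$\alpha:x^iy^j\mapsto u^iv^j$ is an isomorphism. It has the required property, because the basic
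sets in $\sg X$ are the sets $\{x^iy^j,x^jy^i\}$.
\end{proof}

\begin{lem}\label{diagonal}
Let $\B=\cyc(\Delta,\sg x\times\sg y)$, where $x$ has odd order, $y$ has order $3$, and every
element of $\Delta$ has the form $x\mapsto x^{\pm1}$, $y\mapsto y^{\pm1}$. Suppose that
$\varphi\in\alg(\B)$ fixes $\sg y$ and is trivial on $\B_{\sg x}$. Then $\varphi$ is trivial or is
induced by $\iota:x\mapsto x,\ y\mapsto y^{-1}$.
\end{lem}
\begin{proof}
This is clear if $\B=\B_{\sg x}\otimes\B_{\sg y}$. Otherwise $\Delta$ is generated by the
inversion. Put $e_n=x^ny+x^{-n}y^{-1}$. As $e_1+e_{-1}=(x+x^{-1})e_0$, we may assume, after
composing with $\iota$ if necessary, that $\varphi$ fixes $e_0$ and $e_1$. The relation
$e_{n+1}+e_{n-1}=(x+x^{-1})e_n$ then shows that $\varphi=1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{equivariant}]
Suppose first that $\B$ is a non-trivial generalised wreath product. For a minimal non-trivial
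$\B$-subgroup $L$, let $U(L)$ be generated by the basic sets that are not $L$-periodic. It
contains every minimal non-trivial $\B$-subgroup. Let $\mathcal L\ne\emptyset$ be the set of
those $L$ with $U(L)\ne D$. If $|\mathcal L|>1$, then the groups $U(L)$ are non-cyclic, and the
non-cyclic subgroups of $D$ form a chain. So in any case there is a largest group $U$ among the
$U(L)$, $L\in\mathcal L$. Then (1) holds for $U$ and the product of the members of $\mathcal L$.

From now on $\B$ is not a non-trivial generalised wreath product, and $\varphi\in\alg(\B)$.
\medskip

\noindent{\bf Case~1.} $k=1$.
\medskip

The group $\aut(D)$ induces the full symmetric group on the subgroups of order $p$. So (3) holds
if all basic sets are inverse-closed. Otherwise $p=3$, and there is a basic set $X\ne X^{(-1)}$.
If $|X|=4$, then $\ul X\cdot\ul{X^{(-1)}}=4+\lambda\ul{D^\#}$ with $8\lambda=12$, which is
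impossible. If $|X|=3$, then $X$ is a coset or has the form $\{x,y,xy\}$. A coset would make $\B$
a wreath product, while in the second case $x$ and $xy$ have different coefficients in
$\ul X^2$.

So $|X|\le2$, and the product $s\ne1$ of the elements of $X$ forms a basic set. Some basic set $Y$
outside $\sg s$ is not $\sg s$-periodic, and the three sets $Ys^i$ are distinct basic sets. If
$|Y|=1$, then $\B=\Z D$ and (3) holds. Otherwise one of these sets is $\{y,y^{-1}\}$. Then $\B$ is
cyclotomic, and (3) follows from Lemma~\ref{pair} applied to $\{ys,y^{-1}s\}$.
\medskip

For the remaining cases let $k\ge2$. In the last alternative of Theorem~\ref{MPR} the only
$\B$-subgroups are $1,V,W$ and $D$. They are determined by their orders, so (2) holds. Hence we
may assume that $\B=\cyc(\Delta,D)$, and we must show that $\varphi$ is induced by an
automorphism of $D$.

Put $z=a^{p^{k-1}}$, $Z=\sg z$ and $\Omega=\sg{a^p,b}$. The group $\aut(D)$ has a normal Sylow
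$p$-subgroup $\Sigma$, which consists of the maps
\[
[m,i,j]:\ a\mapsto a^mb^i,\ b\mapsto bz^j\qquad(m\equiv1\!\!\pmod p,\ \ i,j\in\Z/p\Z).
\]
They multiply by the rule $[m,i,j][m',i',j']=[mm'+ij'p^{k-1},i+i',j+j']$.

Call $\tau=[m,i,j]\ne1$ a \emph{transvection} if $m\equiv1\pmod{p^{k-1}}$ and $ij=0$. Then
$[D,\tau]$ has order $p$, and the non-trivial orbits of $\sg\tau$ are cosets of $[D,\tau]$. So no
transvection $\tau$ generates a normal subgroup of $\Delta$, for otherwise $\B$ would be the
$C_D(\tau)/[D,\tau]$-wreath product. In particular, the multiplier $\sigma=[1+p^{k-1},0,0]$ is
not in $\Delta$. The commutator of $[m,i,j]$ and $[m',i',j']$ is $\sigma^{\pm(ij'-i'j)}$. Hence
$\Delta\cap\Sigma$ is abelian, and the pairs $(i,j)$ that occur in it form a group of order at
most $p$.

Let $p=3$. Every non-trivial multiplier in $\Sigma$ has $\sigma$ as a power, so
$|\Delta\cap\Sigma|\le3$.

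Let $p=2$, so that $\Delta\le\Sigma$. Every non-trivial multiplier congruent to $1$ modulo $4$
has $\sigma$ as a power. So $\Delta$ contains at most two multipliers, and $|\Delta|\le4$. The
square of $[m,i,j]\in\Delta$ is a multiplier that equals $\sigma$ or is congruent to $1$ modulo
$4$, so it is trivial. As $\Delta$ contains no transvection, we obtain
\begin{equation}\label{eq:two}
m^2+ij2^{k-1}\equiv1\!\!\pmod{2^k}\quad\text{and}\quad m\not\equiv1\!\!\pmod{2^{k-1}}
\quad\text{for}\ 1\ne[m,i,j]\in\Delta.
\end{equation}

\noindent{\bf Case~2.} $p=3$ and $\Delta\cap\Sigma=1$.
\medskip

By Sylow's theorem we may assume that $\Delta$ consists of maps $a\mapsto a^{\pm1}$,
$b\mapsto b^{\pm1}$. Lemma~\ref{pair}, applied to the basic sets of $a$ and $b$, gives
$\gamma\in\aut(D)$ that agrees with $\varphi$ on $\B_{\sg a}$ and $\B_{\sg b}$. If $\B$ is the
tensor product of these S-rings, then $\gamma$ induces $\varphi$. Otherwise $\Delta$ is generated
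by the inversion. Then $\gamma$ preserves $\B$, and Lemma~\ref{diagonal} applies to the composite
of $\varphi$ and $\gamma^{-1}$.
\medskip

\noindent{\bf Case~3.} $p=2$ and $|\Delta|\le2$.
\medskip

The case $\Delta=1$ is clear, so let $\Delta$ be generated by $[m,i,j]\ne1$. By \eqref{eq:two},
Lemma~\ref{pair} applies to the basic set $X$ of $a$. If $i=1$, then $\sg X=D$ and we are done. If
$i=j=0$, then $\B=\B_{\sg a}\otimes\Z\sg b$, and we apply the lemma to both factors. Let
$(i,j)=(0,1)$. Then $\Delta$ moves an involution of $D$, so it acts non-trivially on
$\wh D/\wh D^{(2)}$. Thus $\wh\B$ falls under the case $i=1$. The Fourier transform interchanges
the two products up to scalars, so it identifies $\alg(\B)$ with $\alg(\wh\B)$. It also
identifies $\aut(D)$ with $\aut(\wh D)$, and the result follows.
\medskip

\noindent{\bf Case~4.} $p=3$ and $|\Delta\cap\Sigma|=3$, or $p=2$ and $|\Delta|=4$.
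\medskip

For $p=3$, let $\tau=[m,i,j]$ generate $\Delta\cap\Sigma$. As $\tau^3=1$, we have
$m\equiv1\pmod{3^{k-1}}$, and hence $ij\ne0$. After replacing $b$ and the generator $z$ of $Z$, we
have $\tau:a\mapsto ab,\ b\mapsto bz$. Put $F=\sg{a^3}$ and $L=\sg{b,z}$.

For $p=2$, we have $\Delta=\sg{\nu,\tau}$, where $\nu$ is a multiplier congruent to $-1$ modulo
$2^{k-1}$, and $\tau=[m,i,j]$ with $m\equiv1\pmod4$. By \eqref{eq:two}, $i=j=1$, $k\ge4$, and
$w=a^{m-1}$ has order $4$. So $\tau:a\mapsto awb,\ b\mapsto bz$. Put $F=\sg{a^2b}$ and
$L=\sg{wb}$.

For both primes, $\sg\tau\trianglelefteq\Delta$, $F=C_D(\tau)$, $L=[D,\tau]$ and
$\Omega/Z=F/Z\times L/Z$. The groups $F$ and $D/L$ are cyclic of order $p^{k-1}$, and $\Delta$
acts on each of them by $\pm1$. The basic sets in $\Omega\setminus F$ are $Z$-periodic.

The group $\sg\tau$ is transitive on the $p$ cyclic subgroups of order $p^k$. So every basic set
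outside $\Omega$ generates $D$, and these sets are permuted transitively by the multipliers. They
are the only basic sets that generate $D$. After composing $\varphi$ with a multiplier, we may
therefore assume that $\varphi$ fixes all of them.

Let $X$ be the basic set of $a$. It is not $Z$-periodic, since $\B$ is not the
$\Omega/Z$-wreath product. So $\chi(\ul X)\ne0$ for some character $\chi$ of $D$ that is
non-trivial on $Z$. The kernels of the characters non-trivial on $Z$ are the $p$ subgroups of
order $p$ other than $Z$, and $\sg\tau$ is transitive on them. Characters with the same kernel
are Galois conjugate. Hence $\chi(\ul X)\ne0$ for \emph{all} $\chi$ that are non-trivial on $Z$.

Let $Y\subseteq\Omega$ be a basic set. The element $\ul X\cdot\ul Y$ has its support outside
$\Omega$, so it is fixed by $\varphi$. Thus $\ul X\,(\ul Y-\ul{Y^\varphi})=0$, and by the previous
paragraph $\ul Y-\ul{Y^\varphi}$ is constant on the cosets of $Z$. Therefore $Y^\varphi=Y$ unless
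$Y$ is $Z$-periodic. The group $F$ contains at most one $Z$-periodic basic set, namely the set of
its elements of order $4$ when $p=2$. The other basic sets in $F$ generate $F$. So $\varphi$ fixes
$F$ and is trivial on $\B_F$. It then fixes $Z$, and also $L=\rad(XZ)$.

It remains to consider the action of $\varphi$ on $\B_{\Omega/Z}$. For $p=2$ this S-ring is
$\B_{F/Z}\otimes\Z[L/Z]$ with $|L/Z|=2$, so $\varphi=1$. For $p=3$, Lemma~\ref{diagonal} shows
that either $\varphi=1$, or $\varphi$ acts on $\B_{\Omega/Z}$ as $\iota$. In the latter case
consider $\rho:a\mapsto a,\ b\mapsto b^2z$. It fixes the $\sg\tau$-orbit $\{a,ab,ab^2z\}$, and
hence every basic set outside $\Omega$. It is trivial on $F$ and induces $\iota$ on $\Omega/Z$. So
$\rho$ induces $\varphi$.
\end{proof}

We close the section with two consequences.

\begin{lem}\label{orders}
Let $\B$ be an S-ring over $D$, and let $\varphi\in\alg(\B)$ have prime order $r>p$. Then $p=2$
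and $r=3$, and there are invariant $\B$-subgroups $L<U$ such that $U/L\cong\Z_2^2$ and $\varphi$
permutes the three intermediate subgroups cyclically.
\end{lem}
\begin{proof}
We first show, by induction over the sections of $D$, that an algebraic automorphism $\psi$ with
$\psi^r=1$ that fixes all subgroups of its S-ring is trivial. By Theorem~\ref{LM} and
Proposition~\ref{equivariant}, the S-ring is traditional. Rank at most $2$ is clear. For a
non-trivial tensor or generalised wreath product we apply the induction hypothesis to the two
factors. If some subgroup of order $p$ is a union of basic sets, then $\psi$ is trivial on the
quotient by it. At most $p<r$ basic sets have the same image in this quotient, so $\psi=1$. This
covers all cyclotomic S-rings except the primitive ones over $\Z_p^2$. For $p=2$ these have rank
$2$. For $p=3$ we use Proposition~\ref{equivariant}(3) and $|\aut(\Z_3^2)|=48$.

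So $\varphi$ moves a $\B$-subgroup, say of order $p^i$, where $1\le i\le k$. The subgroups of this
order are the $p+1$ maximal subgroups of $U=\{x\in D:x^{p^i}=1\}$. Hence $p=2$ and $r=3$, and all
three of them are $\B$-subgroups. Their product $U$ and their intersection $L$ have the required
properties.
\end{proof}

\begin{lem}\label{klein}
Let $p=2$, let $\B$ be an S-ring over $D$, and let $\Phi\le\alg(\B)$. Suppose that $L<U$ are
$\B^\Phi$-subgroups such that $U/L\cong\Z_2^2$ and $(\B^\Phi)_{U/L}$ is primitive. Then every
$\B^\Phi$-subgroup contains $U$ or lies in $L$, and $\B$ is both the $U/U$-wreath product and the
$L/L$-wreath product.
\end{lem}
\begin{proof}
The group $U$ is non-cyclic, so $U=\{x\in D:x^{2^i}=1\}$ for some $i\le k$, and $L=U^{(2)}$ is its
Frattini subgroup. Let $N$ be a $\B^\Phi$-subgroup. Then $(N\cap U)L$ is $U$ or $L$. In the first
case $U\le N$. In the second case $N$ has no element of order $2^i$, so $N=N\cap U\le L$.

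We prove the last assertion by induction on $k$. It is trivial for $k=1$, so let $k\ge2$ and apply
Proposition~\ref{equivariant}. In case (2), $W\ne1$ because $U/L$ is a proper section. Then $V$ and
$W$ are cyclic, so both lie in $L$, which is absurd. In case (3), the basic sets of $\B^\Phi$ are
the orbits of a subgroup of the $2$-group $\aut(D)$. This subgroup fixes an involution of $U/L$,
contrary to primitivity.

So $\B$ is a non-trivial $U_1/L_1$-wreath product, where $U_1$ and $L_1$ are
$\B^\Phi$-subgroups. Let $N\in\{U,L\}$, and let $X$ be a basic set of $\B$ outside $N$. If
$X\subseteq U_1$, then $U\le U_1$, and $X$ is $N$-periodic by the induction hypothesis for
$\B_{U_1}$. Otherwise $X$ is $L_1$-periodic. If $U\le L_1$, then we are done, and if $L_1\le L$,
then we use the induction hypothesis for $\B_{D/L_1}$.
\end{proof}
%----------------------------------------------------------------------%
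\section{Proof of Theorem~\ref{main3}}\label{sec:main3}

We begin with the two obstructions. The first is a classical construction going back to
Wielandt~\cite[\S26]{Wbook}.

\begin{lem}\label{latin}
For every $m\ge4$ there is a non-traditional S-ring over $\Z_m\times\Z_m$.
\end{lem}
\begin{proof}
Let $H_1,H_2,H_3$ be the two direct factors and the diagonal, and let $Y$ be the complement of
their union. The sets $\{1\},H_1^\#,H_2^\#,H_3^\#,Y$ are the basic sets of an S-ring $\A$. In
additive notation, $Y$ contains $(1,2),(1,3),(2,1)$ and $(3,1)$, so it generates the group. Thus
the $H_i$ are the only proper non-trivial $\A$-subgroups. As $H_j^\#$ is not $H_i$-periodic and
$\rk(\A)\ne4$, the S-ring $\A$ is not a non-trivial product of either kind. An automorphism that
fixes each $H_i$ is a multiplier, and cannot map $(1,2)$ to $(1,3)$. So $\A$ is not cyclotomic.
\end{proof}

\begin{lem}\label{72}
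There is a non-traditional S-ring of rank $14$ over $\Z_8\times\Z_3^2$ that is not built on any
S-ring over $\Z_3^2$.
\end{lem}
\begin{proof}
Let $P=\sg g\cong\Z_8$ and $H\cong\Z_3^2$, and let $H_1,\dots,H_4$ be the subgroups of order $3$.
Let $\A_0$ be the tensor product of $\cyc(\aut(P),P)$ and the S-ring over $H$ with basic sets
$\{1\}$, $H_1^\#\cup H_2^\#$ and $H_3^\#\cup H_4^\#$. It has rank $12$. Put
\[
\alpha=(g+g^7-g^3-g^5)(\ul{H_1}-\ul{H_2}),\qquad
\beta=(g+g^5-g^3-g^7)(\ul{H_3}-\ul{H_4}).
\]
Both are eigenvectors for either multiplication by any element of $\A_0$, and for the inversion.
We have $\alpha\beta=\alpha\circ\beta=0$. The squares of $\alpha$ and $\beta$ under either product
lie in $\A_0$. Indeed, the squares of their first factors are $\aut(P)$-invariant, and
$(\ul{H_i}-\ul{H_j})^2=3\ul{H_i}+3\ul{H_j}-2\ul H$. So $\C\A_0+\C\alpha+\C\beta=\C\A$ for an
S-ring $\A$ of rank $14$.

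The basic set $\{g,g^7\}H_1^\#\cup\{g^3,g^5\}H_2^\#$ generates the group and has trivial radical.
So $\A$ is not a non-trivial generalised wreath product. As $\A_H$ is primitive, the only
non-trivial direct decomposition into $\A$-subgroups is $P\times H$, and
$\A_P\otimes\A_H=\A_0\ne\A$. Finally, cyclotomic S-rings and the rings $(\Z P\otimes\B)^\Phi$ are
preserved by the linear extension of $x\mapsto x^{10}$. This map sends $\beta$ to
$2(g^2-g^6)(\ul{H_3}-\ul{H_4})$, which is not in $\A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
If (2) fails, then $G$ contains $\Z_m\times\Z_m$ with $m\ge4$, or it contains
$\Z_3\times\Z_{24}$. So (1) fails by Lemma~\ref{latin} or Lemma~\ref{72}.

Condition (2) is inherited by subgroups. By Theorem~\ref{LM}, it remains to consider an S-ring
$\A$ over $G=C\times D$, where $D\cong\Z_p\times\Z_{p^k}$ with $p\in\{2,3\}$ and $k\ge1$, and $C$
is cyclic of order divisible by neither $p$ nor $8$. Assume that $\rk(\A)>2$ and that $\A$ is not
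a non-trivial tensor or generalised wreath product. We show that $\A$ is cyclotomic.
\medskip

\noindent{\bf Claim.} \emph{$\A$ is built on an S-ring over $D$.}
\medskip

By Theorem~\ref{main1}, $\A$ is admissible. By Lemma~\ref{orders}, Lemma~\ref{step} allows us to
remove the prime divisors of $|C|$ in decreasing order, with one possible exception: the last
prime $3$, when $p=2$ and $9$ divides $|C|$. In view of Lemma~\ref{built}(1), we may therefore
assume that $p=2$ and that $\A$ is built on an admissible S-ring $\A'$ over $P\times D$, where $P$
is a cyclic $3$-group of order at least $9$. We use the notation of Section~\ref{sec:main2} for
$\A'$. By Lemma~\ref{dichotomy}, we may also assume that $\sigma\in M$ and that
$\theta(\sigma)\in\alg(\B)$ has order $3$.

Let $D\cong\Z_2^2$. Then $\B=\Z D$, and the abelian group $\theta(M)$ is generated by a $3$-cycle
on $D^\#=\{d_0,d_1,d_2\}$. Let $\omega$ be a primitive cube root of unity. The element
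$f=d_0+\omega d_1+\omega^2d_2$ lies in $B(\chi)$ for some $\chi$ with $\chi(\sigma)\ne1$, and
$\supp\wh f=\wh D^\#$. By Lemma~\ref{uniform}(2), $\A'$ is strongly built on $\B$, and the claim
follows.

Let $|D|>4$. Take $L<U$ as in Lemma~\ref{orders} for $\theta(\sigma)$. As
$\A'_D=\B^{\theta(M)}$, the S-ring $\A'_{U/L}$ is primitive. We assert that every
$f\in B(\chi,i)$ lies in $\C\B'$ for some S-ring $\B'$ over $D$ such that
$(\B')^{\Phi'}=\A'_D$ for a group $\Phi'\le\alg(\B')$. For $\chi=\mathbf1$ we take $\B'=\A'_D$.
Otherwise put $c=c(\chi)$ and pass to the S-ring induced by $\A'$ on $(P_i/P_{i-c})\times D$. The
image of $\chi_if$ is a non-zero multiple of $\chi_cf$, and $c$ is now the only level available
for $\chi$. So Lemma~\ref{calB}, applied to this S-ring, provides $\B'$.

By Lemma~\ref{klein}, each such $f$ is constant on every coset of $U$ other than $U$, and on every
coset of $L$ other than $L$. By \eqref{eq:sum}, $\A'$ is both the $PU/U$-wreath product and the
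$PL/L$-wreath product. One of these is non-trivial, since $|D|>4$. By Lemma~\ref{klein} again, $U$
and $L$ are the only $\A'$-subgroups of their orders, so they are invariant, as is $P$. By
Lemma~\ref{built}(2), $\A$ is a non-trivial generalised wreath product. This contradiction
completes the proof of the claim.
\medskip

Now write $\A=(\Z C\otimes\B)^\Phi$ for an S-ring $\B$ over $D$, and apply
Proposition~\ref{equivariant} to $\B$. Case (1) is excluded by Lemma~\ref{built}(2). In case (2),
$\Phi$ acts trivially on $\B_V$, so $\A=\A_V\otimes\A_{CW}$ with $\rk(\A_V)=2$. This is excluded
too. So case (3) holds. Let $\Delta$ be the group of all pairs
$(\alpha,\beta)\in\aut(C)\times\aut(D)$ such that $\beta$ induces some $\psi\in\alg(\B)$ with
$(\alpha,\psi)\in\Phi$. Then $\Delta$ maps onto $\Phi$, and the orbits of the kernel of this map
are the basic sets of $\Z C\otimes\B$. Hence $\A=\cyc(\Delta,G)$.
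\end{proof}

It remains to justify Remark~\ref{higher}. Let $G$ be an abelian group of rank at least three that
satisfies condition (1) of Theorem~\ref{main3}. By Lemma~\ref{latin}, $G$ has exactly one
non-cyclic Sylow subgroup $E$, and the corresponding prime $p$ is $2$ or $3$. If $E$ is not
elementary abelian, then it contains $V\times W$ with $V\cong\Z_{p^2}$ and $W\cong\Z_p^2$. The
sets $\{1\}$, $V^\#\cup W^\#$ and $V^\#W^\#$ define a primitive S-ring of rank $3$ over
$V\times W$. It is not cyclotomic, because a basic set contains elements of different orders. So
$E$ is elementary abelian. Finally, there are non-traditional S-rings over $\Z_3^4$ and $\Z_2^6$
by \cite[Theorems~5.3 and~5.4]{K}, and so $|E|\in\{8,16,32,27\}$.
%----------------------------------------------------------------------%

\end{document}
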